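\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\bfb}{\mathbf b}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HS}{HS}

\begin{document}

\title[Borel degenerations of ACM curves on a quadric]
{The Borel degenerations of arithmetically Cohen--Macaulay curves on a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Borel ideals on the Hilbert scheme components of
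arithmetically Cohen--Macaulay (ACM) curves on a quadric in $\PP^3$. This
proves the conjecture of Fl{\o}ystad and Roggero that their two necessary
conditions are sufficient on these components. We also strengthen their
necessary criterion for ACM schemes of codimension two in $\PP^n$. We deduce
that, with at most eight exceptions, the two conditions are insufficient on
every component of ACM space curves not on a quadric. For $n\geq 4$ we
determine exactly when they are sufficient.
\end{abstract}
\maketitle

\section*{Introduction}

Each component of the Hilbert scheme of $\PP^n$ contains a finite, nonempty
set of Borel fixed ideals, or Borel ideals for short. In characteristic zero it
is a combinatorial matter to list the Borel ideals with a given Hilbert
polynomial. It is much harder to say which of them lie on a given component.

Borel ideals have been a tool for studying the Hilbert scheme since Hartshorne's
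connectedness theorem \cite{Ha}. Lella \cite{Le}, and Kambe and Lella
\cite{KL}, give combinatorial criteria for two of them to be joined by a
rational curve, and so to lie on some common component. Bertone, Cioffi and
Roggero \cite{BCR} attach a distinguished Borel ideal to a component and a term
order, and derive from it a necessary condition for lying on the component.

\medskip
Our starting point is the paper \cite{FR} of Fl{\o}ystad and Roggero on
arithmetically Cohen--Macaulay (ACM) subschemes of codimension two in $\PP^n$,
$n\geq 3$. The components containing such schemes correspond to the ideals
\[
J(a,\bfb)=(x_0^a,\,x_0^{a-1}x_1^{b_1},\ldots,x_1^{b_a}),\qquad
0=b_0<b_1<\cdots<b_a,
\]
of $S=k[x_0,\ldots,x_n]$. Write $H(a,\bfb)$ for the component of $J(a,\bfb)$,
and put $d_s=b_1+\cdots+b_s$. By \cite[Theorem 1.5]{FR} and by
semicontinuity, a saturated Borel ideal $J$ on $H(a,\bfb)$ satisfies:
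\begin{itemize}
\item[C1.] $x_0^{a-s}x_1^{d_s}\in J$ for $s=0,\ldots,a$;
\item[C2.] $h_{S/J}(t)\leq h_{S/J(a,\bfb)}(t)$ for all $t$, where $h$ is the
Hilbert function.
\end{itemize}
We call a saturated Borel ideal \emph{admissible} if it has the Hilbert
polynomial of $J(a,\bfb)$ and satisfies C1 and C2.

ACM curves on a quadric are the case $n=3$, $a=2$. Here $S=k[x,y,z,w]$, the
ideal is $J(l,m)=(x^2,xy^l,y^{l+m})$ with $l,m\geq1$, and the component is
denoted $H(l,m)$. Fl{\o}ystad and Roggero conjectured that every admissible
ideal is on $H(l,m)$ \cite[Conjecture 2.2]{FR}. Their evidence consists of
computations for four pairs $(l,m)$ and proofs for several special classes of
ideals \cite[Theorems 3.2--3.5]{FR}. We know of no later progress on the
conjecture. We prove it in full.

\medskip
\noindent{\bf Theorem \ref{main}.}
{\it For all $l,m\geq1$, a saturated Borel ideal is on $H(l,m)$ if and only if
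it is admissible.}
\medskip

The full statement lists these ideals in terms of pairs of strict partitions.
The degenerations in \cite{FR} start from ideals $(x^2,xy^l,xF+y^{l+m})$. We
replace $y^l$ by the equation of a plane curve which itself degenerates to a
union of lines. The rates at which the nodes are smoothed govern how the
embedded points of the limit are distributed among the lines. The Gale--Ryser
theorem then shows that C2 is exactly what is needed to align these points.

\medskip
We also examine how far the statement extends to other ACM components.
Theorem \ref{count} strengthens C1 to a lower bound on the number of monomials
of $J$ with small $x_0$-exponent, and Theorem \ref{nested} gives a further
obstruction. Both hold in every $\PP^n$. We obtain the following.

\medskip
\noindent{\bf Theorems \ref{fail3} and \ref{fail4}.}
{\it If $n=3$ and $a\geq3$, some admissible ideal is not on $H(a,\bfb)$,
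except possibly when $\bfb$ is one of
\begin{gather*}
(1,2,3),\ (1,2,4),\ (1,3,4),\ (1,3,5),\\
(2,3,4),\ (2,3,5),\ (1,2,3,4),\ (1,2,3,5).
\end{gather*}
If $n\geq4$, all admissible ideals are on $H(a,\bfb)$ if and only if $a=1$, or
$a=2$ and $b_1=1$.}
\medskip

We do not decide these eight cases. Nor do we prove
\cite[Conjecture 2.5]{FR}, which asks for degenerations in which the form
$y^l$ stays fixed.

\medskip
Section 1 contains the new necessary conditions, and Section 2 the admissible
ideals which are not on their component. In Section 3 we put the conditions for
curves on a quadric in numerical form and state the main theorem. Section 4
constructs the families of curves. In Section 5 we compute their limits and
prove the main theorem. Sections 3--5 do not use the theorems of Sections 1
and~2.

\section{Necessary conditions on Borel degenerations}

\subsection{General ideals on an ACM component}
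The field $k$ has characteristic zero, so Borel ideals for
$x_0>x_1>\cdots>x_n$ are the strongly stable ideals. Points of the Hilbert
scheme are identified with saturated ideals. By \cite{El}, $J(a,\bfb)$ is a
smooth point. Hence it lies on only one component, and this component is
geometrically irreducible. We may therefore assume $k$ algebraically closed.

We write $x,y,z$ for $x_0,x_1,x_2$ and put
\[
T=k[x_1,\ldots,x_n],\quad R=k[x_2,\ldots,x_n],\quad d=d_a,\quad
e_j=a-j+b_j.
\]
Thus $a=e_0\leq e_1\leq\cdots\leq e_a$ are the degrees of the generators of
$J(a,\bfb)$. The Hilbert series of a graded module $M$, in the variable $q$, is
denoted $\HS(M)$.

By \cite[Proposition 1.1]{FR} the minimal free resolution of $J(a,\bfb)$ lifts
to a neighbourhood of this point. So a general ideal $I$ on $H(a,\bfb)$ is
generated by the maximal minors $F_0,\ldots,F_a$ of a matrix
\begin{equation}\label{HB}
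\phi:\ \bigoplus_{i=1}^a S(-e_i-1)\longrightarrow\bigoplus_{j=0}^a S(-e_j)
\end{equation}
which specializes to the bidiagonal syzygy matrix of $J(a,\bfb)$. We may take
$F_0$ monic in $x$. For $j\geq1$ let $\sum_{i=0}^{a-1}W_{ji}x^i\in I$, with
$W_{ji}\in T$, be the remainder of $F_j$ on division by $F_0$. The determinant
of $W=(W_{ji})$ specializes to $\pm y^d$. It is therefore a nonzero form of
degree $d$ in $I\cap T$.

\begin{lemma}\label{semi}
Let $J$ be a saturated ideal on $H(a,\bfb)$ and $U\subseteq S_t$ a subspace.
Then $\dim (I\cap U)\leq\dim (J\cap U)$ for general $I$ on $H(a,\bfb)$.
\end{lemma}

\begin{proof}
For large $N$ the spaces $(S/I)_{t+N}$ form a vector bundle on the Hilbert
scheme. As $I$ is saturated, $I\cap U$ is the kernel of
$U\to\Hom(S_N,(S/I)_{t+N})$. Its dimension is upper semicontinuous.
\end{proof}

\subsection{Two new conditions}
Condition C1 is proved in \cite{FR} by eliminating powers of $x$ from
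$F_0,\ldots,F_s$. Related eliminations underlie the partial elimination ideals
of \cite{Gr,CS}. We use one more generator and keep all the resulting forms.

\begin{theorem}\label{count}
Let $J$ be a saturated Borel ideal on $H(a,\bfb)$, let $1\leq s\leq a-1$, and
put $\sigma=d_{s+1}+2(a-s)-1$. For every $t$, the number of monomials in $J_t$
not divisible by $x^{a-s+1}$ is at least
\[
\sum_{j=1}^{s+1}\dim T_{t-\sigma+e_j}-\sum_{i=a-s+1}^{a-1}\dim T_{t-\sigma+i}.
\]
\end{theorem}

For $t=a-s+d_s$ the first sum is positive and the second is zero. This degree
alone gives $x^{a-s}y^{d_s}\in J$.

\begin{proof}
Let $I$ be general, and let $j$ and $i$ run over the ranges in the statement.
The corresponding entries of $W$ define a map
\[
\psi:\ \bigoplus_j T(-e_j)\longrightarrow\bigoplus_i T(-i).
\]
Since $\det W\neq0$, the kernel of $\psi$ embeds in the space of elements of
$I$ of degree at most $a-s$ in $x$. By Lemma \ref{semi} it suffices to prove
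the bound for $\dim(\ker\psi)_t$. For $s=1$ the target is zero and the bound is
clear.

Let $s\geq2$. By semicontinuity we may replace $\psi$ by a general graded map
between the same modules. This is an $(s-1)\times(s+1)$ matrix with entries of
positive degree. Its maximal minors generate an ideal of codimension three,
since this holds for the matrix with powers of $x_1,x_2,x_3$ on three
consecutive diagonals. So its Buchsbaum--Rim complex
\begin{equation}\label{BR}
0\to\bigoplus_i T(i-\sigma)\to\bigoplus_j T(e_j-\sigma)\to
\bigoplus_j T(-e_j)\xrightarrow{\psi}\bigoplus_i T(-i)
\end{equation}
is exact \cite[Theorem A2.10]{Ei}, and the bound follows.
\end{proof}

\begin{theorem}\label{nested}
Let $J$ be a saturated Borel ideal on $H(a,\bfb)$. Suppose $1\leq s\leq a-1$
and $b_{s+1}\geq b_s+3$. Then there is a saturated Borel ideal $J'$ on the
component $H'=H(s,(b_1,\ldots,b_s))$ such that
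$x^{a-s}J'\subseteq J\subseteq J'$.
\end{theorem}

\begin{proof}
For $i\leq s<j$ the entry of \eqref{HB} in row $j$ and column $i$ has degree
$e_i+1-e_j<0$, and so is zero. Thus $\phi$ is block triangular. The maximal
minors of its upper left $(s+1)\times s$ block generate an ideal $I'$. For
general $I$ this ideal is on $H'$, because the block specializes to the syzygy
matrix of $J(s,(b_1,\ldots,b_s))$. The determinant $f$ of the lower right block
is a nonzero form of degree $a-s$. Laplace expansion gives
$fI'\subseteq I\subseteq I'$.

The triples $(f,I',I)$ satisfying these inclusions form a closed
$GL_{n+1}$-stable subset of $\PP(S_{a-s})\times H'\times H(a,\bfb)$. It
dominates $H(a,\bfb)$, so its fibre over $J$ is nonempty. This fibre is
projective and stable under the Borel group, and hence has a fixed point. Such
a point has the form $(x^{a-s},J',J)$ with $J'$ Borel.
\end{proof}

\section{Admissible ideals which are not on the component}

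\subsection{Curves not on a quadric}

\begin{theorem}\label{fail3}
Let $n=3$ and $a\geq3$. If $b_{a-1}\geq4$ or $b_a\geq b_{a-1}+3$, there is an
admissible ideal which is not on $H(a,\bfb)$.
\end{theorem}

The sequences $\bfb$ not covered are the eight listed in the introduction.

\begin{proof}
Put $d'=d_{a-1}=d-b_a$.

\emph{The case $b_{a-1}\geq4$.} To a multiset $C$ of integers
$c_0\geq\cdots\geq c_{d'-1}>d'$ associate the ideal
\[
J_C=(x^2,xy^{d'},y^d)+(xy^iz^{c_i-i-1}\mid 0\leq i<d').
\]
It is saturated and Borel, and satisfies C1. Its monomials not divisible by
$x^2$ are counted by the series
\[
N_C=\frac{q^d+q^{d'+1}}{(1-q)^3}+\frac{\sum_i q^{c_i}}{(1-q)^2},
\]
and $\HS(S/J_C)=(1+q)/(1-q)^3-N_C$.

Take for $C$ the union, with multiplicities, of the integer intervals
$[d+1-e_j,\,d-a+j]$ for $j=1,\ldots,a-1$. The $j$-th interval has $b_j$
elements, all at least $d-b_{a-1}>d'$. Since $d'+1=d+1-e_a$, we get
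\[
(1-q)^3N_C=\sum_{j=1}^a q^{d+1-e_j}-\sum_{i=2}^{a-1}q^{d+1-i}.
\]
So $J_C$ attains the bound of Theorem \ref{count} for $s=a-1$ in every degree.

Let $M$ be the cokernel of the general map $\psi$ in \eqref{BR} for $s=a-1$.
It has finite length, since $T$ has three variables. We have
$(1-q)^3\HS(S/J(a,\bfb))=\sum_{i=0}^{a-1}q^i-\sum_{j=1}^aq^{e_j}$, and
\eqref{BR} gives
\[
(1-q)^3\HS(M)=\sum_{i=2}^{a-1}(q^i-q^{d+1-i})-\sum_{j=1}^a(q^{e_j}-q^{d+1-e_j}).
\]
Hence $\HS(S/J(a,\bfb))-\HS(S/J_C)=\HS(M)$. The displayed polynomial has degree
$d-1$, as $3\leq e_j\leq d-3$. Therefore $M_{d-4}\neq0$.

The intervals for $j=a-2$ and $j=a-1$ contain $d-2$ and $d-4$ respectively.
Replace these two members of $C$ by $d-3,d-3$, and call the result $C'$. Then
$N_{C'}=N_C-q^{d-4}$, so $J_{C'}$ violates Theorem \ref{count}. But
\[
\HS(S/J(a,\bfb))-\HS(S/J_{C'})=\HS(M)-q^{d-4}
\]
is a polynomial with nonnegative coefficients, so $J_{C'}$ is admissible.

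\emph{The case $b_a\geq b_{a-1}+3$.} Put $J''=J(a-1,(b_1,\ldots,b_{a-1}))$.
Let $\mu_1>\cdots>\mu_{d'}=1$ be the monomials in $x,y$ outside $J''$, in
degree lexicographic order. The integers $r_i=b_a+i-2-\deg\mu_i$ are positive
and strictly increasing. It follows that
\[
J=xJ''+(y^d)+(x\mu_iz^{r_i}\mid 1\leq i\leq d')
\]
is a saturated Borel ideal, and it satisfies C1. Modulo $xJ''+(y^d)$, both $J$
and $J(a,\bfb)$ are free $R$-modules with generators of degrees
$b_a,\ldots,d-1$. So they have the same Hilbert function, and $J$ is
admissible.

Suppose $J$ is on $H(a,\bfb)$, and take $J'$ as in Theorem \ref{nested} with
$s=a-1$. For $t\leq b_{a-1}$ we have $J'_t\subseteq(J:x)_t=J''_t$, and C2 for
$J'$ forces equality. As $J''$ is generated in these degrees,
$J''\subseteq J'$. These two saturated ideals have the same Hilbert polynomial,
so they are equal. Thus $J\subseteq J''$. This is false, since
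$xz^{d-2}\in J$ and $a-1\geq2$.
\end{proof}

\begin{example}
For $\bfb=(1,4,5)$ and $\bfb=(1,2,5)$ the ideals constructed are, respectively,
\begin{gather*}
(x^2,\,xy^5,\,xy^4z^2,\,xy^3z^3,\,xy^2z^4,\,xyz^6,\,xz^8,\,y^{10}),\\
(x^3,\,x^2y,\,xy^2,\,x^2z^3,\,xyz^4,\,xz^6,\,y^8).
\end{gather*}
\end{example}

\subsection{Higher dimensional spaces}
We need a version of the usual construction of the lexicographic ideal.

\begin{lemma}\label{lex}
Let $\nu\geq1$, and let $\theta_0,\ldots,\theta_{\delta-1}$ be integers with
$\theta_r\leq r$. There is a saturated Borel ideal $K$ of
$P=k[u_0,\ldots,u_\nu]$, proper if $\delta>0$, such that
\[
\frac{\sum_r q^{\theta_r}}{(1-q)^\nu}-\HS(P/K)
\]
is a Laurent polynomial with nonnegative coefficients. If $\nu\geq2$ and
$\theta_r<r$ for some $r$, we may take $K_\delta=0$.
\end{lemma}

\begin{proof}
Write $\sum_r(q^{\theta_r}-q^r)/(1-q)=q^\delta\sum_{r<\delta'}q^{\theta'_r}$.
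All the $\theta'_r$ are negative. For $\nu=1$ take $K=(u_0^\delta)$. For
$\nu\geq2$ let $K'\subseteq P'=k[u_1,\ldots,u_\nu]$ be given by induction for
the $\theta'_r$, and take $K=u_0^\delta\,(u_0,K')$. Then
\[
\HS(P/K)=\frac{\sum_{r<\delta}q^r}{(1-q)^\nu}+q^\delta\HS(P'/K'),
\]
which gives the first claim. If some $\theta_r<r$, then $\delta'>0$. So $K'$ is
proper and $K_\delta=0$.
\end{proof}

\begin{theorem}\label{fail4}
Let $n\geq4$. All admissible ideals are on $H(a,\bfb)$ if and only if $a=1$, or
$a=2$ and $b_1=1$.
\end{theorem}

\begin{proof}
If $a=1$, an admissible ideal contains $J(a,\bfb)$ and so equals it. Let
$\bfb=(1,b)$ and let $J$ be admissible. Then $J/(x^2,xy,y^{b+1})$ is a monomial
submodule of the free $R$-module on $x,1,y,\ldots,y^b$, with the Hilbert
polynomial of $R(-b)$. Having rank one, it is $y^bK$ or $xK$ for a saturated
Borel ideal $K\subseteq R$. The Hilbert polynomial forces $K=R$ in the first
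case and $K=(z^{b-1})$ in the second. The two resulting ideals are initial
ideals of $(x^2,xy,y^b+xz^{b-1})$, and the first is $J(a,\bfb)$. So both are on
the component.

In all other cases $a\geq2$ and $d_{a-1}\geq2$. Let
$\epsilon_0\leq\cdots\leq\epsilon_{d-1}$ be the degrees of the monomials in
$x,y$ outside $J(a,\bfb)$. This sequence begins $0,1,1$, increases in steps of
at most one, and ends with $b_a-1\leq d-3$. Let
$\theta_0\leq\cdots\leq\theta_{\delta-1}$ list, with multiplicities, the members
of the nonempty intervals $[\epsilon_j-1,j-2]$ for $2\leq j\leq d-1$. Then
\begin{equation}\label{diff}
\HS(S/J(a,\bfb))-\HS(T/(y^d))=\frac{q\sum_r q^{\theta_r}}{(1-q)^{n-2}}.
\end{equation}
The values taken by the $\theta_r$ are exactly $0,\ldots,d-3$, so
$\theta_r\leq r$. The last interval has at least two elements, so $\delta>d-2$
and $\theta_{\delta-1}<\delta-1$. Lemma \ref{lex} with $\nu=n-2$ gives
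$K\subseteq R$ with $K_\delta=0$ such that
\[
J=(x^2,xy,y^d)+xK
\]
is admissible.

Suppose $J$ is on $H(a,\bfb)$, and let $I$ be general on this component. Since
$S/I$ is a finite Cohen--Macaulay $T$-module of dimension $n-1$, the ideal
$I\cap T$ is unmixed of height one, hence principal. It contains $\det W$, and
by Lemma \ref{semi} it has no nonzero form of degree below $d$. So
$I\cap T=(\det W)$.

The cokernel $Q$ of the inclusion $T/(\det W)\to S/I$ has depth at least $n-2$
and Hilbert series \eqref{diff}. It is therefore Cohen--Macaulay of dimension
$n-2$ and multiplicity $\delta$. After a general linear change of
$x_1,\ldots,x_n$, which leaves $I$ general, $Q$ is free of rank $\delta$ over
$k[x_3,\ldots,x_n]$. The characteristic polynomial of $x_2$ is then a nonzero
form $\rho\in R_\delta$ annihilating $Q$. Thus $x\rho\in I+T$.

Put $U=T_{\delta+1}\oplus xR_\delta$. We have shown that
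$\dim(I\cap U)>\dim T_{\delta+1-d}$. But $\dim(J\cap U)=\dim T_{\delta+1-d}$,
since $K_\delta=0$. This contradicts Lemma \ref{semi}.
\end{proof}

\section{Borel ideals on components of ACM curves on a quadric}

From now on $n=3$ and $a=2$, so $T=k[y,z,w]$ and $R=k[z,w]$. Condition C1 says
that $J$ contains $J^0=(x^2,xy^l,y^{2l+m})$. The plane $\PP^2$ is
$\operatorname{Proj}T$.

\subsection{The conditions in numerical form}
Let $K_0\subseteq K_1$ be nonzero saturated ideals of $T$. The ideal
$J=(x^2)+xK_1+K_0$ of $S$ has quotient $T/K_0\oplus x(T/K_1)$, and so is
saturated. Write $K_1=f_1I_A$ and $K_0=f_0I_B$, where $f_0,f_1$ are forms and
$A,B\subset\PP^2$ are finite, possibly empty, subschemes. A plane curve of
degree $e$ has Hilbert polynomial $et-e(e-3)/2$. Comparing coefficients, we see
that $J$ has the Hilbert polynomial of $J(l,m)$ if and only if there is an
integer $p$ with
\begin{equation}\label{HP}
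\begin{gathered}
\deg f_1=l-p,\qquad \deg f_0=l+m+p,\\
\deg A+\deg B=p(m+p-1).
\end{gathered}
\end{equation}
For Borel ideals satisfying C1 this is \cite[Lemma 3.1]{FR}.

A partition $\alpha$ is \emph{strict} if its nonzero parts are distinct. We
extend partitions by zeros and write $|\alpha|$ for the sum of the parts. For
strict $\alpha$ let
\[
I_\alpha=(y^{i-1}z^{\alpha_i}\mid i\geq1)\subseteq T.
\]
These are exactly the saturated Borel ideals of finite subschemes of $\PP^2$,
and $I_\alpha$ has degree $|\alpha|$. The Hilbert function of $I_\alpha$
determines $\alpha$. Indeed the number $r$ of parts is the initial degree of
$I_\alpha$, and the weakly decreasing sequence $i-1+\alpha_i$, $i\leq r$, is
read off from
$(1-q)^2\HS(T/I_\alpha)=\sum_{i\leq r}(q^{i-1}-q^{i-1+\alpha_i})$.

For $0\leq p\leq l$, and strict partitions $\alpha$ with at most $p$ parts and
$\beta$ with at most $l-p$ parts, put
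\[
J(p;\alpha,\beta)=(x^2)+xy^{l-p}I_\alpha+y^{l+m+p}I_\beta .
\]
Let $\gamma_i=m+2(p-i)$ for $i=1,\ldots,p$, so that $|\gamma|=p(m+p-1)$.

\begin{lemma}\label{numerical}
Every admissible ideal is of the form $J(p;\alpha,\beta)$, with
\begin{equation}\label{dom}
|\alpha|+|\beta|=|\gamma|\qquad\text{and}\qquad
\sum_{i=r}^p\alpha_i\leq\sum_{i=r}^p\gamma_i\quad(r=1,\ldots,p).
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ be admissible. Then $J=(x^2)+xK_1+K_0$, where $K_0=J\cap T$ and
$K_1=(J:x)\cap T$ are nonzero saturated Borel ideals. By \eqref{HP} we have
$K_1=y^{l-p}I_\alpha$ and $K_0=y^{l+m+p}I_\beta$ with
$|\alpha|+|\beta|=p(m+p-1)$. Condition C1 gives $0\leq p\leq l$ and the bounds
on the numbers of parts.

Put $u_i=l-p+i+\alpha_i$ and $v_i=l-p+i+\gamma_i=l+m+p-i$. The $R$-module
$J/J^0$ is free. It has generators of degrees $u_1,\ldots,u_p$, and its other
generators have degree at least $l+m+p$. The $R$-module $J(l,m)/J^0$ is also
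free, and $v_1,\ldots,v_p$ are among the degrees of its generators.

Suppose an inequality in \eqref{dom} fails, and take the least such $r$. Then
$r\geq2$ and $\alpha_{r-1}<\gamma_{r-1}$, while $\alpha_i>\gamma_i$ for some
$i\geq r$. The $u_i$ decrease weakly as long as $\alpha_i>0$, and $u_i\leq l$
when $\alpha_i=0$. Hence
\[
l+m<u_r\leq u_{r-1}<v_{r-1}<l+m+p.
\]
Moreover $u_i\geq u_r$ for $i<r$, and $u_i\leq u_r$ for $i\geq r$. In degree
$t=u_r-1$ we get
\[
\dim(J/J^0)_t=\sum_{i=r}^p(u_r-u_i)<\sum_{i=r}^p(u_r-v_i)
\leq\dim(J(l,m)/J^0)_t,
\]
contrary to C2.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $l,m\geq1$, and let $J\subseteq k[x,y,z,w]$ be a saturated Borel ideal. The
following are equivalent.
\begin{itemize}
\item[1.] $J$ is on the component $H(l,m)$.
\item[2.] $J$ has the Hilbert polynomial of $J(l,m)$, contains $x^2$, $xy^l$
and $y^{2l+m}$, and satisfies $h_{S/J}(t)\leq h_{S/J(l,m)}(t)$ for all $t$.
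\item[3.] $J=J(p;\alpha,\beta)$ for some $p,\alpha,\beta$ satisfying
\eqref{dom}.
\end{itemize}
\end{theorem}

The implication $1\Rightarrow2$ is due to Fl{\o}ystad and Roggero, and
$2\Rightarrow3$ is Lemma \ref{numerical}. We prove $3\Rightarrow1$ in
Sections 4 and 5.

\begin{example}
For $(l,m)=(2,2)$ there are $1,3,3$ ideals with $p=0,1,2$ respectively. These
are the seven ideals of \cite[Example 2.4]{FR}. For $(l,m)=(3,3)$ there are
$1+5+21+19=46$ ideals, one more than the number reported in \cite{FR}. The
ideal
\[
J(2;(3,2),(3))=(x^2,\,xy^3,\,xy^2z^2,\,xyz^3,\,y^9,\,y^8z^3)
\]
appears to be missing from the list there.
\end{example}

\subsection{An auxiliary result}
Write $\alpha'$ for the partition conjugate to $\alpha$. The Gale--Ryser theorem
\cite{Ga,Ry} concerns partitions $\lambda$ and $\gamma$ of the same integer. It
says that a $0$--$1$ matrix with row sums $\gamma_i$ and column sums
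$\lambda'_r$ exists if and only if
$\lambda_1+\cdots+\lambda_i\geq\gamma_1+\cdots+\gamma_i$ for all $i$.

\begin{lemma}\label{GR}
If $p\geq1$ and \eqref{dom} holds, there is a $0$--$1$ matrix with $p$ rows and
with column sums $\alpha'_r$, whose $i$-th row has sum at most $m+2i-2$.
\end{lemma}

\begin{proof}
By \eqref{dom} the Gale--Ryser theorem applies to $\gamma$ and
$\lambda=(\alpha_1+|\beta|,\alpha_2,\ldots,\alpha_p)$. Delete the last
$|\beta|$ columns of the resulting matrix and reverse the order of its rows.
\end{proof}

\section{Families of ACM curves in a double plane}

\subsection{The family of ideals}
For nonzero forms $g\in T_l$ and $h\in T_m$, and any $F\in T_{l+m-1}$, let
\[
I(g,h,F)=(x^2,\ xg,\ xF+hg).
\]
This is the ideal of maximal minors of
\[
\left[\begin{matrix} x&h&-F\\ 0&x&g\end{matrix}\right].
\]
The case $g=y^l$, $h=y^m$ is the family used in \cite{FR}; for curves in a
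double plane in general see \cite{HS}. All these ideals have codimension two.
By the Hilbert--Burch theorem they form a flat family. Its base is irreducible
and it contains $J(l,m)$, so it lies in $H(l,m)$.

Fix $p$ with $1\leq p\leq l$. A \emph{configuration} $(g_1,g_2,A,B)$ consists of
nonzero forms $g_1\in T_p$ and $g_2\in T_{l-p}$, taken up to scalars, and finite
subschemes $A\subset V(g_1)$ and $B\subseteq V(g_2)$ of $\PP^2$ with
$\deg A+\deg B=p(m+p-1)$. For nonzero $h\in T_m$ it gives the ideal
\begin{equation}\label{limit}
(x^2)+xg_2I_A+hg_1^2g_2I_B .
\end{equation}
Since $g_1\in I_A$, the discussion leading to \eqref{HP} applies. So this ideal
is saturated and has the Hilbert polynomial of $J(l,m)$.

Call the configuration \emph{good} if \eqref{limit} is on $H(l,m)$ for every
nonzero $h$. In large degrees $g_2I_A$ and $hg_1^2g_2I_B$ form subbundles over
the space of configurations, so \eqref{limit} defines a morphism to the Hilbert
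scheme. Hence goodness is a closed condition. It is also invariant under
$GL_3$.

\subsection{Degenerating the plane curve to lines}
Let $Y=V(g_0)\subset\PP^2$ be a union of distinct lines $L_1,\ldots,L_l$, no
three concurrent, and put $P_{ij}=L_i\cap L_j$ for $i<j$. Let $O=k[[\pi]]$, with
fraction field $\mathbb K$.

The next proposition rests on a known principle: when a line bundle is twisted
by components of a nodal fibre, its gluing at the nodes depends on the smoothing
parameters. This is the basis of Main\`o's enriched structures \cite{Ma}; see
also \cite[Section 6]{EM}.

\begin{proposition}\label{smoothing}
Let $\nu_1<\cdots<\nu_l$ be integers. For $i<j$ write
$\nu_j-\nu_i=s_{ij}e_{ij}$ with positive integers $s_{ij},e_{ij}$. Let
$e\geq0$, and let $D_0$ be an effective divisor on the smooth locus of $Y$ whose
degree on each $L_i$ is
\begin{equation}\label{multideg}
e+\sum_{j<i}s_{ji}-\sum_{j>i}s_{ij}.
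\end{equation}
Then there are $g\in T_l\otimes O$ reducing to $g_0$, and
$F\in T_e\otimes\mathbb K$, with the following properties on
$\cY=V(g)\subset\PP^2_O$, in local trivializations of $\cO(e)$.
\begin{itemize}
\item[1.] At a smooth point of $Y$ on $L_i$, the function $\pi^{-\nu_i}F$ is
regular and reduces to a local equation of $D_0$.
\item[2.] The completed local ring of $\cY$ at $P_{ij}$ is
$O[[u,v]]/(uv-\pi^{e_{ij}})$, with $L_i=V(\pi,u)$ and $L_j=V(\pi,v)$. Up to a
unit of this ring,
\[
F=\pi^{\nu_i}v^{s_{ij}}=\pi^{\nu_j}u^{-s_{ij}}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The smoothings.} Let $\Lambda_0$ be the completed local ring of the affine
space $T_l$ at $g_0$. By the Morse lemma with parameters, the completed local
ring at $P_{ij}$ of the universal curve over $\Lambda_0$ is
$\Lambda_0[[u,v]]/(uv-\tau_{ij})$. We take $u$ and $v$ to cut out $L_i$ and
$L_j$ on $Y$. The differential of $\tau_{ij}\in\Lambda_0$ is a nonzero multiple
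of evaluation at $P_{ij}$.

These evaluations are independent on $T_l$: the product of a general quadric
with the lines other than $L_i,L_j$ vanishes at every node except $P_{ij}$. So
the $\tau_{ij}$ extend to a regular system of parameters of $\Lambda_0$. By
Hensel's lemma, $D_0$ extends to a relative effective Cartier divisor $D$ in the
smooth locus of the universal curve.

Take constants $c_{ij}^0\in k^*$, to be chosen below. Let
$\Lambda=O[[\xi_{ij}\mid i<j]]$ and $c_{ij}=c_{ij}^0+\xi_{ij}$. Map $\Lambda_0$
to $\Lambda$ by sending $\tau_{ij}$ to $c_{ij}\pi^{e_{ij}}$ and the other
parameters to zero. Let $\cY_\Lambda$ be the resulting curve over $\Lambda$, and
keep the name $D$ for the pullback of $D$. The local equations show that
$\cY_\Lambda$ is normal. Its subscheme $\pi=0$ is the constant family
$Y\times\Spec k[[\xi]]$, with components $\cL_i=L_i\times\Spec k[[\xi]]$. On
this subscheme $D$, $u$ and $v$ do not depend on the $c_{ij}$.

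\emph{The twist.} The Weil divisor $E=\sum\nu_i\cL_i$ is Cartier. At smooth
points of $Y$ on $L_i$ it has equation $\pi^{\nu_i}$. In the completed local
ring at $P_{ij}$ it has equation
\begin{equation}\label{glue}
\pi^{\nu_i}v^{s_{ij}}=c_{ij}^{s_{ij}}\,\pi^{\nu_j}u^{-s_{ij}}.
\end{equation}
Consider the line bundle $\mathcal G=\cO_{\cY_\Lambda}(e)(-E-D)$. Division by
$\pi^{\nu_i}$ identifies its restriction to $\cL_i$ with the pullback of
\[
\cO_{L_i}(e)\Big(\sum_{j<i}s_{ji}P_{ji}-\sum_{j>i}s_{ij}P_{ij}-D_0|_{L_i}\Big).
\]
This bundle has degree zero by \eqref{multideg}. Fix a trivialization of it for
each $i$. By \eqref{glue}, the restriction of $\mathcal G$ to $\pi=0$ is glued
at $P_{ij}$ by $\kappa_{ij}c_{ij}^{s_{ij}}$, where $\kappa_{ij}\in k^*$ is
independent of all the $c$'s.

The group $\Pic^0(Y)$ is the quotient of the torus of gluing constants by the
rescalings of the $l$ trivializations. Since all $s_{ij}$ are nonzero and $k$
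has characteristic zero, the map
\[
\mathbb G_m^{\binom l2}\longrightarrow\Pic^0(Y),\qquad
(c_{ij})\longmapsto\big[(\kappa_{ij}c_{ij}^{s_{ij}})\big],
\]
is smooth and surjective. Choose $(c^0_{ij})$ in the fibre over the identity.

\emph{Making the twist trivial.} The identity component of the relative Picard
functor of a proper flat family of connected nodal curves is a smooth separated
group scheme \cite[9.4, Theorem 1]{BLR}. For $\cY_\Lambda$ it has relative
dimension $\binom{l-1}2$, and $\mathcal G$ defines a section of it. The locus
where this section equals the identity is cut out by $\binom{l-1}2$ elements of
the maximal ideal of $\Lambda$. By the smoothness just noted, their Jacobian
matrix with respect to the $\xi_{ij}$ has full rank at the closed point. The
formal implicit function theorem gives a local $O$-algebra homomorphism
$\Lambda\to O$ which kills them.

Let $\cY=V(g)$ be the curve over $O$ obtained by this base change. The pullback
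of $\mathcal G$ is trivial, since $O$ is local. A generator of it is a rational
section of $\cO_\cY(e)$ whose divisor is the pullback of $E+D$. It is regular on
the generic fibre, which is a plane curve, so it is the restriction of a form
$F\in T_e\otimes\mathbb K$. Properties 1 and 2 follow from the local equations
of $E$ and $D$, after we absorb the unit $c_{ij}$ into $u$.
\end{proof}

\section{The limit ideals}

\subsection{Limits with embedded points on lines}
Keep the lines $L_1,\ldots,L_l$ as above. Write $g_0=g_1g_2$, where $g_1$
defines $Y_1=L_1\cup\cdots\cup L_p$ and $g_2$ defines the union $Y_2$ of the
other lines.

\begin{proposition}\label{good}
Let $f_{ij}\geq0$ be integers, for $i\leq p<j$. Let $B$ be the disjoint union of
the divisors $f_{ij}P_{ij}$, each taken on the line $L_j$. Let $A\subset Y_1$ be
a set of smooth points of $Y$ with exactly
\[
m+2i-2-\sum_{j>p}f_{ij}
\]
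points on $L_i$, for each $i\leq p$. Then $(g_1,g_2,A,B)$ is a good
configuration.
\end{proposition}

\begin{proof}
We have $\deg A+\deg B=\sum_{i\leq p}(m+2i-2)=p(m+p-1)$, so this is a
configuration.

Put $s_{ij}=f_{ij}+1$ for $i\leq p<j$, and $s_{ij}=1$ for the other pairs $i<j$.
Choose integers
\[
\nu_1<\cdots<\nu_p<0<\nu_{p+1}<\cdots<\nu_l,
\]
all divisible by every $s_{ij}$, such that $-\nu_i>f_{ij}\nu_j$ for
$i\leq p<j$. With $e_{ij}=(\nu_j-\nu_i)/s_{ij}$ this gives
\begin{equation}\label{window}
0<\nu_j<e_{ij}\qquad(i\leq p<j).
\end{equation}
Let $e=l+m-1$. For $i\leq p$ the number \eqref{multideg} is the number of points
of $A$ on $L_i$. For $i>p$ it is $m+2i-2+\sum_{j\leq p}f_{ji}$, which is
positive. So we may take $D_0$ equal to $A$ on $Y_1$, and arbitrary of the
required degrees on $Y_2$. Let $g$, $F$ and $\cY$ be given by
Proposition \ref{smoothing}.

In $\cM=\cO_\cY(-1)\oplus\cO_\cY(-l-m)$ let $\cN$ be the kernel of the map
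\[
\cM\longrightarrow\cO_\cY(-1),\qquad (G,G')\longmapsto\pi^{-\nu_1}(G-FG').
\]
Let $\cN_0$ be the image of $\cN$ in $\cM|_Y$. We claim that
\begin{equation}\label{claim}
\cN_0\supseteq g_2\,\cI_{A,Y}(-1-l+p)\ \oplus\ g_1\,\cI_{B,Y}(-l-m-p).
\end{equation}
This can be checked in the completed local rings at the points of $Y$. There
are three cases.

\emph{Points of $Y_1\setminus Y_2$.} The right side is $\cI_{A,Y}\oplus0$. At a
smooth point on $L_i$, the element $(\pi^{-\nu_i}F,\pi^{-\nu_i})$ of $\cN$
reduces to a generator of it. At a node $P_{ij}$ with $i<j\leq p$, the function
$F^{-1}$ is a unit times $\pi^{-\nu_j}u^{s_{ij}}$. So $(1,F^{-1})$ is in $\cN$
and reduces to $(1,0)$.

\emph{Points of $Y_2\setminus Y_1$.} The right side is $0\oplus\cO_Y$. Here $F$
is regular and divisible by $\pi$, so $(F,1)$ is in $\cN$ and reduces to
$(0,1)$.

\emph{The nodes $P_{ij}$ with $i\leq p<j$.} Write $s=s_{ij}$ and
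$F=\eta\,\pi^{\nu_i}v^s$ with $\eta$ a unit. Up to units, $g_1=u$ and $g_2=v$ on
$Y$, and $\cI_{B,Y}=(v,u^{s-1})$. So the right side is generated by $(v,0)$ and
$(0,u^s)$. Using $uv=\pi^{e_{ij}}$ we find that $\cN$ contains
\[
(\eta\,\pi^{\nu_j},\ u^s)\qquad\text{and}\qquad
(\eta\,v,\ \pi^{e_{ij}-\nu_j}u^{s-1}).
\]
By \eqref{window} these reduce to $(0,u^s)$ and to a unit times $(v,0)$. This
proves \eqref{claim}.

Now fix a nonzero $h\in T_m$. Let $I_0$ be the saturated ideal of the flat limit
at $\pi=0$ of the curve over $\mathbb K$ defined by $I(g,h,F)$. Then $I_0$ is on
$H(l,m)$ and contains $x^2$.

For large $t$ take forms $G_0\in(g_2I_A)_{t-1}$ and $G_0'\in(g_1I_B)_{t-l-m}$.
By \eqref{claim} they define a section of $\cN_0(t)$. By Serre vanishing it
lifts to a section of $\cN(t)$, which is represented by a pair of forms $G,G'$
with coefficients in $O$. After adding multiples of $g$ we may assume that these
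reduce to $G_0,G_0'$. Over $\mathbb K$ we have $G\equiv FG'\pmod g$, so
\[
xG+hgG'=G'(xF+hg)+x(G-FG')\in I(g,h,F).
\]
Reducing modulo $\pi$ gives $xG_0+hg_1g_2G_0'\in I_0$. Hence $I_0$ contains the
ideal \eqref{limit} in large degrees. Both ideals are saturated and have the
same Hilbert polynomial, so they are equal.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $p,\alpha,\beta$ satisfy \eqref{dom}. We must show that
$J(p;\alpha,\beta)$ is on $H(l,m)$. For $p=0$ this ideal is $J(l,m)$, so assume
$p\geq1$.

\emph{Step 1: a configuration on a grid.} Take the lines
\[
L_i=V(y-iw)\quad(1\leq i\leq p),\qquad
L_{p+j}=V(z+jw)\quad(1\leq j\leq l-p),
\]
with $g_1$ and $g_2$ as before. Let $A$ be the set of points
$(y:z:w)=(i:r:1)$ for which the matrix of Lemma \ref{GR} has entry $1$ in row
$i$ and column $r\geq1$. The numbers $m+2i-2-\#(A\cap L_i)$, for $i\leq p$, are
nonnegative, and their sum is $|\gamma|-|\alpha|=|\beta|$. So there is a
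nonnegative integer matrix $(f_{i,p+j})$ with these row sums and with column
sums $\beta_1,\ldots,\beta_{l-p}$. Define $B$ from this matrix as in
Proposition \ref{good}.

These lines may have triple points on $w=0$. However, each point of $A$ lies on
just one line, and the points $P_{ij}$ with $i\leq p<j$ are distinct. So we can
move the lines into general position while $A$ and $B$ follow in flat families.
The general configuration obtained is good by Proposition \ref{good}. Since
goodness is closed, $(g_1,g_2,A,B)$ is good.

\emph{Step 2: collapsing the grid.} Scale the $y$-coordinates to zero. The form
$g_1$ tends to $y^p$, and each line $V(z-cw)$ is preserved. The scheme $A$ has
length $\alpha'_r$ on $V(z-rw)$, and $B$ has length $\beta_j$ on $V(z+jw)$. The
limit is therefore a good configuration $(y^p,g_2,A_0,B_0)$ with
\[
I_{A_0}=\bigcap_r\,(y^{\alpha'_r},\,z-rw),\qquad
I_{B_0}=\bigcap_j\,(y^{\beta_j},\,z+jw).
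\]

The first ideal contains $y^{i-1}\prod_{r=1}^{\alpha_i}(z-rw)$ for all
$i\geq1$. So its initial ideal, for a term order with $z>w$, contains
$I_\alpha$. The two are equal, because they have the same Hilbert polynomial and
$I_\alpha$ is saturated. Likewise $I_{B_0}$ contains
$y^{\beta_j}\prod_{r=1}^{j-1}(z+rw)$ for all $j\geq1$, and its initial ideal is
$I_\beta$ with $y$ and $z$ interchanged. Thus $I_{A_0}$ and $I_{B_0}$ have the
Hilbert functions of $I_\alpha$ and $I_\beta$.

\emph{Step 3: generic initial ideals.} The generic initial ideal of a saturated
ideal, for the reverse lexicographic order, is saturated and Borel and has the
same Hilbert function \cite{BS}, \cite[Chapter 15]{Ei}. A saturated Borel ideal
of a finite subscheme of $\PP^2$ is determined by its Hilbert function. So the
generic initial ideals of $I_{A_0}$ and $I_{B_0}$ are $I_\alpha$ and $I_\beta$.

Apply a general element of $GL_3$ to $(y^p,g_2,A_0,B_0)$. A single weight vector
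induces the reverse lexicographic initial ideals of all four members
\cite[Section 15.8]{Ei}. The limit under the corresponding one-parameter
subgroup is the configuration
\[
\big(y^p,\ y^{l-p},\ V(I_\alpha),\ V(I_\beta)\big),
\]
which is therefore good. For $h=y^m$ its ideal \eqref{limit} is
$J(p;\alpha,\beta)$. Hence this ideal is on $H(l,m)$. \qed

\begin{thebibliography}{99}

\bibitem{BS} D. Bayer and M. Stillman, \emph{A criterion for detecting
$m$-regularity}, Invent. Math. \textbf{87} (1987), 1--11.

\bibitem{BCR} C. Bertone, F. Cioffi and M. Roggero, \emph{Double-generic
initial ideal and Hilbert scheme}, Ann. Mat. Pura Appl. (4) \textbf{196}
(2017), 19--41.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron
models}, Springer, 1990.

\bibitem{CS} A. Conca and J. Sidman, \emph{Generic initial ideals of points and
curves}, J. Symbolic Comput. \textbf{40} (2005), 1023--1038.

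\bibitem{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward
algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{El} G. Ellingsrud, \emph{Sur le sch\'ema de Hilbert des vari\'et\'es
de codimension $2$ dans $\PP^e$ \`a c\^one de Cohen--Macaulay}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{8} (1975), 423--431.

\bibitem{EM} E. Esteves and N. Medeiros, \emph{Limit canonical systems on
curves with two components}, Invent. Math. \textbf{149} (2002), 267--338.

\bibitem{FR} G. Fl{\o}ystad and M. Roggero, \emph{Borel degenerations of
arithmetically Cohen--Macaulay curves in $\PP^3$}, arXiv:1111.2754.

\bibitem{Ga} D. Gale, \emph{A theorem on flows in networks}, Pacific J. Math.
\textbf{7} (1957), 1073--1082.

\bibitem{Gr} M. Green, \emph{Generic initial ideals}, in: Six lectures on
commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 119--186.

\bibitem{Ha} R. Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ.
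Math. IH\'ES \textbf{29} (1966), 5--48.

\bibitem{HS} R. Hartshorne and E. Schlesinger, \emph{Curves in the double
plane}, Comm. Algebra \textbf{28} (2000), 5655--5676.

\bibitem{KL} Y. Kambe and P. Lella, \emph{The Gr\"obner fan of the Hilbert
scheme}, arXiv:2002.08284.

\bibitem{Le} P. Lella, \emph{A network of rational curves on the Hilbert
scheme}, arXiv:1006.5020.

\bibitem{Ma} L. Main\`o, \emph{Moduli space of enriched stable curves}, Ph.D.
thesis, Harvard University, 1998.

\bibitem{Ry} H. J. Ryser, \emph{Combinatorial properties of matrices of zeros
and ones}, Canad. J. Math. \textbf{9} (1957), 371--377.

\end{thebibliography}
\end{document}
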